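\documentclass[11pt,letterpaper,reqno,oneside]{amsart}
\usepackage[left=1.5in,right=1.5in,bottom=1.2in,top=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Model}{\mathrm{Str}_L}
\newcommand{\sym}{S_\infty}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
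\DeclareMathOperator{\dcl}{dcl}

\begin{document}

\title[Invariant measures via random walks]{Invariant measures on countable structures via random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a countably infinite structure in a countable language. Ackerman, Freer, and Patel proved that some permutation-invariant probability measure is concentrated on the isomorphism class of $\cM$ exactly when $\cM$ has trivial definable closure. We give a short, elementary proof. Independent particles move on $\cM$, each tossing a coin at time $n$ to decide whether to apply a fixed automorphism $h_n$. The relations that eventually hold among their positions form an exchangeable random structure, and we write down an isomorphism from $\cM$ onto it. The proof needs no infinitary logic, extension axioms, back-and-forth argument, or Baire category.
\end{abstract}

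\maketitle
\setcounter{tocdepth}{2}
{\scriptsize\tableofcontents}

\section{Introduction}

A random structure on $\Nats$ is \emph{exchangeable} if relabeling its elements does not change its distribution. Such a structure may have only one isomorphism type, almost surely: tossing a coin for each pair of vertices, for example, produces the Rado graph. A countable structure that can be obtained in this way is said to \emph{admit an invariant measure}.

Ackerman, Freer, and Patel \cite{AFP} showed that a structure admits an invariant measure if and only if it has \emph{trivial definable closure}, meaning that any point outside a finite set can be moved by an automorphism that fixes the set pointwise. Necessity is a brief counting argument. The substance of the theorem is the construction of the measure, and the purpose of this paper is to give a simpler one.

\subsection{Background}\label{background}

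Cameron \cite[\S4.10]{Cam} asked which structures admit invariant measures. Petrov and Vershik \cite{PV} showed that Henson's universal homogeneous $K_n$-free graphs do. They built a Borel graph on the reals in which every extension axiom has an interval of witnesses, and took the subgraph induced on an independent, identically distributed (i.i.d.)\ sample.

The proof in \cite{AFP} carries this method over to arbitrary structures. It first passes to a canonical language, in which the structure is axiomatized by infinitary one-point extension axioms. It then builds a Borel structure in alternating stages, which duplicate old points and add witnesses. Ackerman, Freer, Ne\v{s}et\v{r}il, and Patel \cite{AFNP} streamlined the construction by using inverse limits of finite structures. The shortest earlier proof known to us is that of Marks \cite{Mar}, who uses the Baire category theorem to obtain a Borel structure on $\Nats^\Nats$ in which every countable dense set induces a copy of the given structure. In each of these proofs, one arranges for a sample to satisfy a list of axioms, and then appeals to the fact that those axioms have a unique countable model.

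We keep two ideas from this work. Exchangeability comes from i.i.d.\ sampling, as in \cite{PV} and in the theory of Aldous \cite{Ald} and Hoover \cite{Hoo}. Trivial definable closure is used to split one point into two, as in the ``duplication'' of \cite{AFP} and the ``branching'' of \cite{AFNP}. The difference is that we retain the automorphisms that perform the splittings. Their products yield an explicit isomorphism between the given structure and the sample, so there are no axioms to formulate and no witnesses to schedule. The entire construction is one recursive choice of automorphisms, each supplied directly by the hypothesis.

\subsection{Main results}

Write $\Model$ for the space of $L$-structures with underlying set $\Nats$, and $\sym$ for the group of permutations of $\Nats$. We prove the main theorem of \cite{AFP} in full; in particular, $L$ may contain function and constant symbols.

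\begin{theorem}[{\cite[Theorem~1.1]{AFP}}]\label{main}
For a countably infinite structure $\cM$ in a countable language $L$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] Some $\sym$-invariant probability measure on $\Model$ gives measure one to $\{\cN\in\Model : \cN\cong\cM\}$.
\item[(2)] $\cM$ has trivial definable closure.
\end{itemize}
\end{theorem}

We also include a third equivalent condition, due to Kechris and Marks, since it takes almost no extra work.

\begin{theorem}[{\cite[Theorem~1.2]{AFP}}]\label{mainthree}
Conditions {\rm(1)} and {\rm(2)} are equivalent to the following.
\begin{itemize}
\item[(3)] For some $\cK\in\Model$ with trivial definable closure, some $\Aut(\cK)$-invariant probability measure on $\Model$ gives measure one to $\{\cN\in\Model : \cN\cong\cM\}$.
\end{itemize}
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{prelim} fixes the definitions. Section~\ref{existence} contains the new argument, that (2) implies (1); it uses nothing beyond elementary probability. Section~\ref{nonexistence} gives the converse, following \cite{AFP}. In Section~\ref{further} we deduce a statement about graphons and comment on the scope of the method.

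\section{Preliminaries}\label{prelim}

Throughout, $\Nats=\{0,1,2,\dots\}$, the language $L$ is countable, and $\cM$ is a countably infinite $L$-structure. We may and do assume that $\cM\in\Model$.

\subsection{The logic action}\label{action}

The Borel sets of $\Model$ are generated by the conditions $R(i_1,\dots,i_k)$, $f(i_1,\dots,i_k)=j$, and $c=j$, where $R$, $f$, and $c$ are relation, function, and constant symbols of $L$, and $i_1,\dots,i_k,j\in\Nats$. For $\sigma\in\sym$ and $\cN\in\Model$, let $\sigma\cdot\cN$ be the structure for which $\sigma\colon\cN\to\sigma\cdot\cN$ is an isomorphism. This is the \defn{logic action}, and its orbits are the isomorphism classes.

Every orbit of a Borel action of a Polish group on a standard Borel space is Borel \cite[Theorem~15.14]{Kec}. Hence the orbits in $\Model$ of any closed subgroup of $\sym$ are Borel. This is the only outside result used in proving Theorems~\ref{main} and~\ref{mainthree}, and it serves only to make certain sets measurable. A probability measure is \defn{concentrated on $\cM$} if it gives the isomorphism class of $\cM$ measure one.

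\subsection{Definable closure}

The \defn{definable closure} $\dcl_\cM(\ba)$ of a finite tuple $\ba$ is the set of points fixed by every automorphism of $\cM$ that fixes $\ba$ pointwise. It is \emph{trivial} if it contains only the entries of $\ba$.

\begin{definition}
A group $G\le\sym$ has \defn{trivial definable closure} if, for every finite $A\subseteq\Nats$ and every $b\notin A$, some element of $G$ fixes $A$ pointwise and moves $b$. We say that $\cM$ has trivial definable closure if $\Aut(\cM)$ does, that is, if $\dcl_\cM(\ba)$ is trivial for every finite tuple $\ba$.
\end{definition}

\subsection{Relational languages}\label{relational}

Replacing functions by their graphs, and constants by unary relations, identifies $\Model$ with a Borel set of structures in a countable relational language. The identification respects Borel sets and the logic action, preserves automorphism groups, and takes each isomorphism class onto an isomorphism class. It therefore suffices to construct invariant measures when $L$ is relational.

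\section{Existence of invariant measures}\label{existence}

In this section $L$ is relational and $\cM$ has trivial definable closure. In \S\ref{walk} we define a random walk on $\cM$, and from independent copies of it an exchangeable structure $\cN$. In \S\ref{separation} we check that the copies cover $\cM$ at all times, and that any two of them eventually part for good. In \S\ref{isomorphism} we show that these two facts imply $\cN\cong\cM$.

\subsection{Sampling from a random walk}\label{walk}

\begin{construction}\label{construction}
Fix a sequence $a_0,a_1,\dots$ in which every natural number occurs infinitely often. Given $h_0,\dots,h_{n-1}\in\Aut(\cM)$, form the finite set
\[
A_n:=\bigl\{\,h_{n-1}^{e_{n-1}}\cdots h_0^{e_0}(c)\ :\ c\le n,\ \ e_0,\dots,e_{n-1}\in\{0,1\}\,\bigr\}.
\]
(Thus $A_0=\{0\}$.) By trivial definable closure, choose $h_n\in\Aut(\cM)$ that fixes $A_n\setminus\{a_n\}$ pointwise and moves $a_n$.
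\end{construction}

A \defn{particle} is a point $(t,e_0,e_1,\dots)$ of $\Omega:=\Nats\times\{0,1\}^\Nats$. Its \defn{position} $x_n$ at time $n$ is given by
\[
x_0:=t,\qquad x_{n+1}:=h_n^{e_n}(x_n).
\]
By the definition of $A_n$, we have $x_n\in A_n$ whenever $n\ge t$. Let $m$ be the probability measure on $\Omega$ under which the coordinates are independent, $t=c$ with probability $2^{-c-1}$, and each $e_n$ is a fair coin.

Take an $m$-i.i.d.\ sequence of particles indexed by $i\in\Nats$, and write $t^i$, $e^i_n$, and $x^i_n$ for the starting point, coins, and positions of particle $i$. Define a random structure $\cN\in\Model$ by
\begin{equation}\label{defN}
\cN\models R(i_1,\dots,i_k)
\quad\Longleftrightarrow\quad
\cM\models R(x^{i_1}_n,\dots,x^{i_k}_n)\ \text{ for all large } n.
\end{equation}
This is a Borel function of the sequence of particles. Permuting the particles relabels $\cN$ by the logic action and leaves their joint distribution unchanged. Hence \emph{the distribution of $\cN$ is $\sym$-invariant.}

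\subsection{Covering and separation}\label{separation}

\begin{lemma}\label{aslemma}
With probability one, the following hold.
\begin{itemize}
\item[(a)] For all $n,a\in\Nats$ there is an $i$ with $x^i_n=a$.
\item[(b)] For all $i\ne j$, we have $x^i_n\ne x^j_n$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) With positive probability, a particle starts at $a$ and its first $n$ coins are $0$. Almost surely one of our infinitely many independent particles does so, and there are only countably many pairs $(n,a)$.

(b) Fix $i\ne j$. Suppose that $n\ge t^i,t^j$ and $x^i_n\ne x^j_n$. Both positions lie in $A_n$, so $h_n$ fixes at least one of them, say $x^j_n$. Then $x^i_{n+1}$ and $x^j_{n+1}$ are the images of $x^i_n$ and $x^j_n$ under the same permutation $h_n^{e^i_n}$, and so they too are distinct. It therefore suffices to show that the event ``$x^i_n=x^j_n$ for all large $n$'' is null.

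The set $T:=\{n: x^i_n=a_n\}$ is infinite. Otherwise, for all large $n$ the position $x^i_n$ would lie in $A_n\setminus\{a_n\}$ and be fixed by $h_n$. Particle $i$ would then remain at one point forever, but that point equals $a_n$ for infinitely many $n$. Since $h_n$ moves $a_n$, the event above forces $e^j_n=e^i_n$ for all large $n\in T$. Given particle $i$, which determines $T$, the $e^j_n$ are still independent fair coins, so this has probability zero.
\end{proof}

\subsection{The isomorphism}\label{isomorphism}

The rest of the argument is deterministic. Among the particles at a given point, call the one of least index the \emph{leader}. Only one point of $A_n$ can be moved by $h_n$, and so a single automorphism reproduces the moves of all the leaders in $A_n$ at once. Composing these automorphisms will match the elements of $\cM$ with the particles.

\begin{proposition}\label{iso}
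If {\rm(a)} and {\rm(b)} of Lemma~\ref{aslemma} hold, then $\cN\cong\cM$.
\end{proposition}

\begin{proof}
By (a), the leader $\ell_n(a):=\min\{i:x^i_n=a\}$ exists for all $n$ and $a$. Let $d_n\in\{0,1\}$ be the coin tossed at time $n$ by particle $\ell_n(a_n)$, and put
\[
g_n:=h_{n-1}^{d_{n-1}}\cdots h_0^{d_0}\in\Aut(\cM).
\]
Then
\begin{equation}\label{follow}
\text{if } a\in A_n \text{ and } i=\ell_n(a), \text{ then } x^i_{n+1}=h_n^{d_n}(a).
\end{equation}
Indeed, for $a=a_n$ this is the definition of $d_n$, and for $a\ne a_n$ both sides equal $a$.

Let $c\in\Nats$. For $n\ge c$ we have $g_n(c)\in A_n$, so by \eqref{follow} the leader at $g_n(c)$ moves to $g_{n+1}(c)$. Hence
\[
\ell_{n+1}\bigl(g_{n+1}(c)\bigr)\le\ell_n\bigl(g_n(c)\bigr)\qquad\text{for all } n\ge c.
\]
A non-increasing sequence of natural numbers is eventually constant, so we may define
\[
u(c):=\lim_{n\to\infty}\ell_n\bigl(g_n(c)\bigr).
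\]
In particular,
\begin{equation}\label{track}
x^{u(c)}_n=g_n(c)\qquad\text{for all large } n.
\end{equation}
Each $g_n$ is an automorphism of $\cM$, so \eqref{track} shows that $u$ is injective and, together with \eqref{defN}, that
\[
\cN\models R\bigl(u(c_1),\dots,u(c_k)\bigr)
\quad\Longleftrightarrow\quad
\cM\models R(c_1,\dots,c_k)
\]
for every $R\in L$ and all $c_1,\dots,c_k\in\Nats$.

It remains to see that $u$ is onto. Let $i\in\Nats$. Applying (b) to the finitely many $j<i$, choose $r\ge t^i$ such that $i=\ell_n(x^i_n)$ for all $n\ge r$. For these $n$ we also have $x^i_n\in A_n$, so \eqref{follow} gives $x^i_{n+1}=h_n^{d_n}(x^i_n)$. Put $c:=g_r^{-1}(x^i_r)$. By induction, $x^i_n=g_n(c)$ for all $n\ge r$, and therefore $u(c)=i$.
\end{proof}

\begin{theorem}\label{exists}
Every countably infinite structure in a countable language that has trivial definable closure admits an invariant measure.
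\end{theorem}

\begin{proof}
By \S\ref{relational}, we may assume that the language is relational. The distribution of $\cN$ is $\sym$-invariant by \S\ref{walk}, and is concentrated on $\cM$ by Lemma~\ref{aslemma} and Proposition~\ref{iso}.
\end{proof}

\section{Non-existence of invariant measures}\label{nonexistence}

Now let $L$ be any countable language. The argument below is that of \cite[\S4]{AFP}, in the generality observed there by Kechris and Marks, with orbits taking the place of infinitary formulas.

\begin{theorem}\label{converse}
Suppose that $G\le\sym$ has trivial definable closure, and that $\mu$ is a $G$-invariant probability measure on $\Model$ concentrated on $\cM$. Then $\cM$ has trivial definable closure.
\end{theorem}

\begin{proof}
Suppose instead that some $b\in\dcl_\cM(\ba)$ is not an entry of $\ba$. For each tuple $\bm$ of the same length as $\ba$, and each $j\in\Nats$, let
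\[
E(\bm,j):=\{\sigma\cdot\cM\ :\ \sigma\in\sym,\ \sigma(\ba)=\bm,\ \sigma(b)=j\}.
\]
This set is either empty or an orbit of the pointwise stabilizer of $\bm j$ in $\sym$, and so it is Borel. These countably many sets cover the isomorphism class of $\cM$, so some $E(\bm,n)$ has measure $\alpha>0$. As it is nonempty, $n$ is not an entry of $\bm$.

The sets $E(\bm,j)$, for $j\in\Nats$, are pairwise disjoint. For if $\sigma\cdot\cM=\tau\cdot\cM$ and $\sigma(\ba)=\tau(\ba)$, then $\tau^{-1}\sigma$ is an automorphism of $\cM$ fixing $\ba$, and hence $\sigma(b)=\tau(b)$.

Let $O$ be the orbit of $n$ under the pointwise stabilizer of $\bm$ in $G$. If $O$ were finite, some $g\in G$ would fix $\bm$ and $O\setminus\{n\}$ pointwise and move $n$, which is impossible because such a $g$ permutes $O$. So $O$ is infinite. Since $g\cdot E(\bm,n)=E(g(\bm),g(n))$, invariance gives $\mu(E(\bm,j))=\alpha$ for every $j\in O$. We have found infinitely many disjoint sets of the same positive measure, a contradiction.
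\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainthree}]
Theorem~\ref{exists} says that (2) implies (1). Theorem~\ref{converse}, with $G=\sym$ or $G=\Aut(\cK)$, shows that each of (1) and (3) implies (2). Finally, (2) implies (3) by taking $\cK=\cM$ and the point mass at $\cM$.
\end{proof}

\section{Applications and further observations}\label{further}

\subsection{Random-free graphons}

In \eqref{defN}, whether a tuple satisfies a relation depends only on the particles in that tuple. So, as in \cite{PV} and \cite{AFP}, our measure comes from sampling a fixed Borel structure. For graphs, this recovers a result of \cite[\S6.1]{AFP}.

\begin{corollary}
Suppose that the countably infinite graph $\cM$ admits an invariant measure. Then there is a symmetric Borel function $W\colon[0,1]^2\to\{0,1\}$ with the following property. If $U_0,U_1,\dots$ are independent and uniform on $[0,1]$, then the graph on $\Nats$ that joins $i$ and $j$ when $W(U_i,U_j)=1$ is almost surely isomorphic to $\cM$.
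\end{corollary}

\begin{proof}
By Theorem~\ref{converse}, Construction~\ref{construction} applies to $\cM$. Using binary expansions, choose a Borel map $\phi\colon[0,1]\to\Omega$ that carries Lebesgue measure to $m$. Let $W(y,z)=1$ exactly when the positions of the particles $\phi(y)$ and $\phi(z)$ are adjacent in $\cM$ at all large times. The resulting random graph is distributed as $\cN$.
\end{proof}

\subsection{Scope of the method}

The earlier constructions give information beyond Theorem~\ref{main}. Those of \cite{AFP} and \cite{AFNP} apply to suitable theories with many countable models, and that of \cite{Mar} controls every countable dense subset of the Borel structure, whereas we treat almost every sample. Our argument is specific to a single isomorphism class. In that setting the group $\Aut(\cM)$ is available, and the products $g_n$ do the work of the extension axioms.

\end{document}
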